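\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innerrestate}{Theorem}
\newenvironment{restate}[1]
{\renewcommand\theinnerrestate{#1}\innerrestate}
{\endinnerrestate}

\numberwithin{equation}{section}

\begin{document}

\title{Zorich maps and rigidity for Martio's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 30C70}
\keywords{Quasiregular map, inner dilatation, winding map, Zorich map, rigidity}

\begin{abstract}
Martio's conjecture predicts that a branched quasiregular map in dimension $n\ge 3$ has inner dilatation at least $2$. The accompanying rigidity conjecture predicts that, up to M\"obius transformations, the winding map is the only extremal. We disprove the rigidity conjecture by constructing a Zorich map $\R^3\to\R^3\setminus\{0\}$ with inner dilatation exactly $2$, the least value possible for a Zorich map. The construction rests on a map from a flat triangle onto a spherical one which doubles areas and shortens no curve. We also show that rigidity does hold infinitesimally: in every dimension $n\ge3$, the rescalings of an extremal map at a non-degenerate branch point subconverge to winding maps.
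\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 3$, and let $\Omega\subset\R^n$ be a domain. A continuous map $f\in W^{1,n}_{\mathrm{loc}}(\Omega,\R^n)$ is \emph{quasiregular} if $\abs{Df}^n\le KJ_f$ almost everywhere for some constant $K$. Its \emph{inner dilatation} $K_I(f)$ is the least $K\ge1$ for which
\[
J_f(x)\le K\,\ell(Df(x))^n \qquad\text{for a.e. } x\in\Omega,
\]
where $\ell(A)=\min_{\abs v=1}\abs{Av}$. For non-constant $f$, we write $i(x,f)$ for the local index, and $B_f$ for the \emph{branch set}, the set of points where $f$ is not a local homeomorphism.

The basic branched example is the \emph{winding map} of order $m\ge2$, given in cylindrical coordinates on $\R^2\times\R^{n-2}$ by
\[
w_m(r,\theta,z)=(r,m\theta,z).
\]
It has $K_I(w_m)=m$. Martio's conjecture \cite[Remark 4.7]{MRV71} states that $K_I(f)\ge2$ whenever $B_f\neq\emptyset$, and its strong form states that
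\begin{equation}\label{eq:martio}
K_I(f)\ge\min_{x\in B_f}i(x,f).
\end{equation}
The best general lower bound, due to Rajala \cite{Rajala}, is only slightly larger than $1$. The conjecture is known if $B_f$ contains a rectifiable curve \cite{Martio,Rickman}. It is also known for maps of bounded length distortion, or \emph{BLD maps}, by work of Kauranen, Luisto and Tengvall \cite{KLT}; see \cite{Tengvall20,Tengvall22,GP} for further results and discussion.

This article concerns the case of equality in \eqref{eq:martio}. We call a non-constant quasiregular map $f$ \emph{extremal of order $m$} if $B_f\ne\emptyset$ and
\[
K_I(f)=m=\min_{x\in B_f}i(x,f).
\]
Maps of the form $\psi\circ w_m\circ\varphi$, with $\varphi$ and $\psi$ sense-preserving M\"obius transformations, are said to be \emph{M\"obius equivalent} to $w_m$. The \emph{rigidity conjecture} asserts that these are the only extremals. It is discussed by Tengvall \cite{Tengvall22}, who singles out its BLD case as the next problem to be studied \cite[Section 6]{Tengvall22}.

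We show that the rigidity conjecture is false, even for entire maps. By a \emph{Zorich map} of $\R^n$ we mean a quasiregular map of the form
\[
(p,t)\mapsto e^t h(p),\qquad h\colon\R^{n-1}\to\S^{n-1}.
\]
These analogues of the exponential function were introduced by Zorich \cite{Zorich} for $n=3$, and by Martio and Srebro \cite{MS} in general.

\begin{thm}\label{thm:zorich}
There is a doubly periodic Zorich map $Z\colon\R^3\to\R^3\setminus\{0\}$ which is extremal of order $2$. It is BLD on bounded domains, and on no non-empty open set does it agree with a map M\"obius equivalent to $w_2$. No Zorich map has inner dilatation less than $K_I(Z)=2$.
\end{thm}

Thus an omitted value and infinite multiplicity already occur at the dilatation of the simplest branched map. Martio's conjecture itself is not affected. If it is true, then Theorem \ref{thm:zorich} and Zorich's global homeomorphism theorem show that $2$ is also the exact least inner dilatation of a non-constant quasiregular map of $\R^3$ that omits a value.

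If one asks only for a local counterexample, then a short formula suffices, and it works for every order.

\begin{prop}\label{prop:local}
For every $m\ge2$, the map
\[
f(r,\theta,z)=e^z(\sin r\cos m\theta,\ \sin r\sin m\theta,\ \cos r)
\]
is a BLD extremal of order $m$ in the cylinder $\{r<1,\ \abs z<1\}\subset\R^3$. On no non-empty open set does it agree with a map M\"obius equivalent to $w_m$.
\end{prop}

\subsection{Infinitesimal rigidity}
Both examples resemble a winding map at small scales around a branch point. Our second result shows that this is forced. Rescaling limits of general quasiregular maps were studied by Gutlyanskii, Martio, Ryazanov and Vuorinen \cite{GMRV}; for extremals, they can be identified.

\begin{thm}\label{thm:rescaling}
Let $n\ge3$, let $f\colon\Omega\to\R^n$ be extremal of order $m$, and let $x_0\in B_f$. Then the limit
\begin{equation}\label{eq:c}
c_f(x_0)=\lim_{x\to x_0}\frac{\abs{f(x)-f(x_0)}}{\abs{x-x_0}}
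\end{equation}
exists and is finite. If it is positive, then every sequence $r_j\to0^+$ has a subsequence along which the maps
\begin{equation}\label{eq:fj}
f_j(x)=\frac{f(x_0+r_jx)-f(x_0)}{c_f(x_0)\,r_j}
\end{equation}
converge locally uniformly to $O_1\circ w_m\circ O_2$ for some orthogonal maps $O_1,O_2$.
\end{thm}

For BLD maps the limit \eqref{eq:c} is always positive, by path lifting. In this class, the rigidity conjecture therefore holds infinitesimally at every branch point.

\subsection{Straight branch sets}
The branch set of $Z$ is a union of parallel lines. Comparing the numbers \eqref{eq:c} at two branch points, we obtain two limitations on examples of this kind. First, they cannot have the least possible degree.

\begin{thm}\label{thm:line}
Let $n\ge3$, and let $f\colon\R^n\to\R^n$ be extremal of order $m$ and proper of degree $m$. If $B_f$ contains a line, then $f$ is M\"obius equivalent to $w_m$.
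\end{thm}

Second, dimension three is exceptional. The usual Zorich maps are obtained by mapping an $(n-1)$-cube onto a hemisphere and reflecting, so they branch along the $(n-3)$-faces of the cube. For $n\ge4$, the following result applies to all of them.

\begin{thm}\label{thm:higher}
Let $n\ge4$, and let $f$ be a Zorich map of $\R^n$ whose branch set contains a segment of $\R^{n-1}\times\{0\}$. Then $K_I(f)>2$.
\end{thm}

We do not decide whether entire extremals other than winding maps exist for $n\ge4$, or for $n=3$ with finite degree.

\section{Preliminaries on quasiregular maps}

We write $\B^n(r)$ for the open ball of radius $r$ about the origin, and $\omega$ for the area of $\S^{n-1}$. Throughout, $n\ge3$.

\subsection{Index and multiplicity}\label{sec:index}
The following facts can be found in \cite[Chapters I--III]{Rickman}. A non-constant quasiregular map $f$ is discrete, open and sense-preserving, and $i(x,f)\ge2$ exactly on $B_f$. We have $J_f>0$ a.e., and $f(B_f)$ is a null set. If $N(y,f,E)$ is the number of preimages of $y$ in a Borel set $E$, then
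\begin{equation}\label{eq:area}
\int_E(u\circ f)J_f=\int_{\R^n}u(y)N(y,f,E)\,dy
\end{equation}
for all Borel functions $u\ge0$. The topological degree at a point is the sum of the local indices of its preimages. Each $x_0$ has arbitrarily small \emph{normal neighborhoods}, in which the local indices over any fiber sum to at most $i(x_0,f)$.

If $f\colon\R^n\to\R^n$ is proper, then the local indices over every fiber sum to the degree of $f$. Such a map extends quasiregularly to $\R^n\cup\{\infty\}$, and every path starting at $f(x)$ has a lift starting at $x$.

\subsection{Metric properties}
We collect the deeper results that we use.

\begin{lemma}\label{lem:classical}
Let $f\colon\Omega\to\R^n$ be non-constant and quasiregular, and let $x_0\in\Omega$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:holder} \textup{(\cite{Martio}, \cite[III.4]{Rickman})} Near $x_0$ we have $\abs{f(x)-f(x_0)}\le C\abs{x-x_0}^\mu$, where $\mu^{n-1}=i(x_0,f)/K_I(f)$.
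\item\label{it:linear} \textup{(\cite[Theorem 4.5]{MRV69})} If $L(r)$ and $l(r)$ are the maximum and minimum of $\abs{f(x)-f(x_0)}$ on $\abs{x-x_0}=r$, then $L(r)/l(r)$ stays bounded as $r\to0$.
\item\label{it:inj} \textup{(\cite{MRV71,Zorich}, \cite[III.3]{Rickman})} If $f$ is a local homeomorphism in a ball, then it is injective in a concentric ball, and the ratio of the radii depends only on $n$ and a bound for $K_I(f)$. If $\Omega=\R^n$ and $B_f=\emptyset$, then $f$ is a homeomorphism onto $\R^n$.
\item\label{it:size} \textup{(\cite[III.5]{Rickman})} If $B_f\ne\emptyset$, then $f(B_f)$ has positive $(n-2)$-dimensional Hausdorff measure.
\item\label{it:bld} \textup{(\cite[Theorem 2.16]{MV})} If the singular values of $Df$ lie in $[\Lambda^{-1},\Lambda]$ a.e., then $f$ is $\Lambda$-BLD: for every path $\gamma$,
\[
\Lambda^{-1}\length(\gamma)\le\length(f\circ\gamma)\le\Lambda\length(\gamma).
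\]
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[III.1 and VI.8]{Rickman}}]\label{lem:compact}
A locally uniformly bounded sequence of quasiregular maps $f_j$ with $K_I(f_j)\le m$ has a locally uniformly convergent subsequence. Its limit $g$ is quasiregular with $K_I(g)\le m$, and along this subsequence $J_{f_j}\to J_g$ weakly as measures.
\end{lemma}

\section{An area-doubling map between triangles}\label{sec:triangle}

Define $a>0$ by $a^2=\pi/(2\sqrt3)=0.90689\ldots$, and let
\[
\Delta=\{(x,y):0\le x\le a,\ 0\le y\le x/\sqrt3\}.
\]
This triangle has area $\pi/12$. On $\S^2$ we use the longitude $\vartheta$ and the coordinate $I=1-\cos\phi$, where $\phi$ is the distance from the north pole. The area form is then $dI\wedge d\vartheta$, and the metric is
\begin{equation}\label{eq:metric}
\frac{dI^2}{W}+W\,d\vartheta^2,\qquad W=I(2-I).
\end{equation}
Let
\[
\Delta'=\{0\le\vartheta\le\pi/3,\ 0\le I\le I_0(\vartheta)\},\qquad
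I_0(\vartheta)=1-\frac{\cos\vartheta}{\sqrt{2+\cos^2\vartheta}}.
\]
The curve $I=I_0(\vartheta)$ is the great circle $\tan\phi\cos\vartheta=\sqrt2$. Thus $\Delta'$ is a geodesic triangle, with inward unit normals
\[
(0,1,0),\qquad(\sqrt3/2,-1/2,0),\qquad(-1,0,\sqrt2)/\sqrt3.
\]
We number its sides $1,2,3$ in this order, and we number the sides $y=0$, $y=x/\sqrt3$, $x=a$ of $\Delta$ likewise. The angles between the pairs of sides $12$, $13$, $23$ are
\begin{equation}\label{eq:angles}
\frac\pi6,\ \frac\pi2,\ \frac\pi3\quad\text{in }\Delta,\qquad\qquad
\frac\pi3,\ \frac\pi2,\ \frac\pi3\quad\text{in }\Delta'.
\end{equation}
In particular, $\Delta'$ has area $\pi/6$. Note also that $I\le 2/3$ in $\Delta'$.

The goal of this section is the following result.

\begin{prop}\label{prop:triangle}
There is a homeomorphism $h_0\colon\Delta\to\Delta'$ which maps each side onto the side with the same number, and which is smooth and sense-preserving on $\Delta\setminus\{0\}$. The singular values $s_1\ge s_2$ of its derivative satisfy
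\[
s_1s_2=2\qquad\text{and}\qquad 1<s_2\le s_1<2.
\]
\end{prop}

We slice both triangles by curves that cut off matching areas, and then distribute the area along each slice. This device is used for equal-area polyhedral projections in cartography \cite{Snyder,vLS}. Here the behavior at the vertex is dictated by Theorem \ref{thm:rescaling}: the slice corresponding to the meridian $\vartheta$ must leave the origin at the angle $\vartheta/2$. To make the areas match, we bend it by a cubic term.

\subsection{Step 1: The slices}
For $0\le\vartheta\le\pi/3$, put $\tau=\tan(\vartheta/2)$ and $\sigma=1+\tau^2\in[1,4/3]$. Primes denote derivatives in $\vartheta$, so $\tau'=\sigma/2$ and $\sigma'=\sigma\tau$. Define
\[
\gamma(\vartheta)=\frac1{a^4}\Bigl(\frac{a^2\sigma}2-I_0(\vartheta)\Bigr),\qquad
\beta(\vartheta)=\int_0^\vartheta\gamma.
\]
Since the integral of $I_0$ is the area of $\Delta'$, our choice of $a$ gives
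\begin{equation}\label{eq:beta}
\beta(\pi/3)=a^{-4}\bigl(a^2/\sqrt3-\pi/6\bigr)=0.
\end{equation}

\begin{lemma}\label{lem:coefficients}
For $0\le\vartheta\le\pi/3$, we have
\[
0\le-\gamma'\le0.52\,\frac\tau\sigma,\qquad
-0.076\le\gamma\le\frac3{80}-\frac{\tau^2}{3\sigma},\qquad
0\le\beta\le\frac{3\tau}{40}.
\]
\end{lemma}

\begin{proof}
Since $\sigma/2=1/(1+\cos\vartheta)$, we have $\gamma'=-a^{-4}G(\cos\vartheta)\sin\vartheta$, where
\[
G(k)=\frac2{(2+k^2)^{3/2}}-\frac{a^2}{(1+k)^2},\qquad \frac12\le k\le1.
\]
The values of $G$ at $1/2$, $3/4$ and $1$ are $0.1895\ldots$, $0.1914\ldots$ and $0.1581\ldots$. Moreover,
\[
\Bigl|\frac{d^2G}{dk^2}\Bigr|\le\frac{12\abs{2k^2-1}}{(2+k^2)^{7/2}}+\frac{6a^2}{(1+k)^4}\le0.71+1.08<2.
\]
Hence $G$ differs by at most $1/64$ from its piecewise linear interpolant at these three points, and $0.142\le G\le0.208$. As $a^4=\pi^2/12=0.8224\ldots$, it follows that
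\[
\tfrac16\sin\vartheta\le-\gamma'\le0.26\sin\vartheta.
\]
Now $\sin\vartheta=2\tau/\sigma$ and $1-\cos\vartheta=2\tau^2/\sigma$, while
\begin{align*}
\gamma(0)&=a^{-4}\bigl(a^2/2-1+1/\sqrt3\bigr)=0.03744\ldots<3/80,\\
\gamma(\pi/3)&=\tfrac23a^{-4}(a^2-1)=-0.07546\ldots.
\end{align*}
This proves the first two claims. Finally, $\beta$ is concave and vanishes at both endpoints by \eqref{eq:beta}. Thus $0\le\beta\le3\vartheta/80\le3\tau/40$.
\end{proof}

For $0<x\le a$ and $0\le\vartheta\le\pi/3$, set
\begin{equation}\label{eq:map}
y(x,\vartheta)=\tau x-2\beta x^3,\qquad I(x,\vartheta)=\frac{\sigma x^2}2-\gamma x^4.
\end{equation}
By Lemma \ref{lem:coefficients},
\begin{equation}\label{eq:jac}
\partial_xI=2\,\partial_\vartheta y=x(\sigma-4\gamma x^2)>0.
\end{equation}
We have $y(x,0)=0$ and $y(x,\pi/3)=x/\sqrt3$, so $(x,\vartheta)\mapsto(x,y)$ is a diffeomorphism onto $\Delta\setminus\{0\}$. We also have $I(a,\vartheta)=I_0(\vartheta)$, so $(x,\vartheta)\mapsto(I,\vartheta)$ is a diffeomorphism onto $\Delta'$ minus the north pole.

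We define $h_0(x,y)=(I,\vartheta)$, and let $h_0(0)$ be the north pole. This is a homeomorphism that respects the numbering of the sides. By \eqref{eq:jac}, its Jacobian is identically $2$.

\subsection{Step 2: The singular values}

\begin{proof}[Proof of Proposition \ref{prop:triangle}]
Since $s_1s_2=2$, it remains to show that $s_1^2+s_2^2<5$. We abbreviate
\[
\xi=x^2,\qquad u=\sigma-4\gamma\xi,\qquad v=\sigma-2\gamma\xi,\qquad Y=\partial_xy=\tau-6\beta\xi,
\]
so that $I=\xi v/2$. Let also
\[
N=\partial_xI=xu,\qquad M=\partial_\vartheta I=\tfrac12\xi(\sigma\tau-2\gamma'\xi).
\]
In the coordinates $(x,\vartheta)$, the Euclidean metric and the metric \eqref{eq:metric} are
\[
dx^2+\bigl(Y\,dx+\tfrac12N\,d\vartheta\bigr)^2
\qquad\text{and}\qquad
\frac{(N\,dx+M\,d\vartheta)^2}W+W\,d\vartheta^2.
\]
The trace of the second with respect to the first is
\[
s_1^2+s_2^2=\frac{N^2}{(1+Y^2)W}+\frac{4(1+Y^2)W}{N^2}
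+\frac{\bigl(2M(1+Y^2)-N^2Y\bigr)^2}{N^2(1+Y^2)W}.
\]
Write $(1+Y^2)W=\xi D$ and $2M(1+Y^2)-N^2Y=\xi S$, that is,
\[
D=(1+Y^2)\,v\Bigl(1-\frac{\xi v}4\Bigr),\qquad
S=(\sigma\tau-2\gamma'\xi)(1+Y^2)-u^2Y.
\]
Then
\begin{equation}\label{eq:five}
5-s_1^2-s_2^2=\frac{(u^2-D)(4D-u^2)-S^2}{u^2D}.
\end{equation}
We estimate the three quantities in the numerator. By Lemma \ref{lem:coefficients} and $0<\xi<0.907$, we have
\begin{equation}\label{eq:ranges}
0\le\tau-Y\le0.45\,\xi\tau,\qquad 0.92\le v\le1.48,\qquad 0<u\le v+0.14.
\end{equation}
In particular, $0.55\,\tau\le Y\le\tau$ and $1\le1+Y^2\le\sigma$.

First, using $v^2\ge\sigma^2-4\gamma\sigma\xi$, we get
\[
u^2-D\ge u^2-\sigma v+\frac{\sigma\xi v^2}4
\ge\sigma\xi\Bigl[\frac{\sigma^2}4-6\gamma-\xi\Bigl(\gamma\sigma-\frac{16\gamma^2}\sigma\Bigr)\Bigr].
\]
For every real $\gamma$, the expression in round brackets is at most $\sigma^3/64$. The function $\sigma^2/4-\sigma^3/64$ equals $15/64$ at $\sigma=1$, and its slope on $[1,4/3]$ exceeds $0.45$. Also $6\gamma\le0.225-2\tau^2/\sigma$, and $0.225<15/64$. Therefore
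\begin{equation}\label{eq:first}
u^2-D>\xi(0.45\,\sigma+2)\tau^2\ge2.45\,\xi\tau^2.
\end{equation}

Second, $1-\xi v/4=1-I/2\ge2/3$. Hence
\begin{equation}\label{eq:second}
4D-u^2\ge\tfrac83v-(v+0.14)^2\ge1.3,
\end{equation}
where by concavity the last inequality need only be checked at $v=0.92$ and $v=1.48$.

Third, the identity $\sigma=1+\tau^2$ lets us write
\[
S=-2\gamma'\xi(1+Y^2)+\sigma(1-\tau Y)(\tau-Y)+4\gamma\xi(\sigma+u)Y.
\]
The first term lies in $[0,1.04\,\xi\tau]$. Since
\[
0\le\sigma(1-\tau Y)\le(1+\tau^2)(1-0.55\,\tau^2)\le1.1,
\]
the second term lies in $[0,0.5\,\xi\tau]$. If $\gamma\ge0$, then $u\le\sigma$, and Lemma \ref{lem:coefficients} gives $\gamma\sigma\le3/80$; the third term then lies in $[0,0.3\,\xi\tau]$. If $\gamma<0$, it lies in $[-\xi\tau,0]$, because $\sigma+u\le3$. Altogether $\abs S\le1.84\,\xi\tau$, and so
\begin{equation}\label{eq:third}
S^2\le3.1\,\xi\tau^2.
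\end{equation}

Since $2.45\cdot1.3>3.1$, the estimates \eqref{eq:first}--\eqref{eq:third} show that \eqref{eq:five} is positive.
\end{proof}

\section{The counterexamples}

We distinguish our maps from winding maps by the ratio $\abs{Df}/\ell(Df)$. This ratio is unchanged by composition with M\"obius transformations, and it equals $m$ a.e.\ for $w_m$. The main theorem, stated again below, now follows by reflection.

\begin{restate}{\ref{thm:zorich}}
There is a doubly periodic Zorich map $Z\colon\R^3\to\R^3\setminus\{0\}$ which is extremal of order $2$. It is BLD on bounded domains, and on no non-empty open set does it agree with a map M\"obius equivalent to $w_2$. No Zorich map has inner dilatation less than $K_I(Z)=2$.
\end{restate}

\begin{proof}
The reflections $\rho_1,\rho_2,\rho_3$ in the sides of $\Delta$ generate a crystallographic group $\Gamma$ with fundamental domain $\Delta$ and defining relations
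\[
\rho_j^2=(\rho_1\rho_2)^6=(\rho_1\rho_3)^2=(\rho_2\rho_3)^3=1.
\]
By \eqref{eq:angles}, the reflections in the sides of $\Delta'$ also satisfy these relations. They therefore define a homomorphism $\chi\colon\Gamma\to O(3)$. Set
\[
h(\rho p)=\chi(\rho)h_0(p),\qquad \rho\in\Gamma,\ p\in\Delta.
\]
This is well defined, because the stabilizer of $p$ is generated by the reflections in the sides through $p$. The map $h\colon\R^2\to\S^2$ is $2$-Lipschitz. It is doubly periodic, since $\chi(\Gamma)$ is the finite symmetry group of a regular tetrahedron. It is sense-preserving on every tile, since $\rho$ reverses orientation exactly when $\chi(\rho)$ does.

Let $Z(p,t)=e^th(p)$. This map is locally Lipschitz. The vector $\partial_tZ=Z$ is orthogonal to the other partial derivatives, so the singular values of $DZ$ are $e^t$, $e^ts_2$ and $e^ts_1$. By Proposition \ref{prop:triangle}, we have a.e.
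\[
J_Z=2e^{3t},\qquad\ell(DZ)=e^t,\qquad\abs{DZ}<2e^t.
\]
Hence $Z$ is quasiregular with $K_I(Z)=2$, and it is BLD on bounded domains. As $\abs{DZ}/\ell(DZ)<2$ a.e., it is nowhere M\"obius equivalent to $w_2$.

By \eqref{eq:angles}, $h$ is a local homeomorphism off the orbit $\Gamma0$. At a point of this orbit, twelve tiles wind twice around six spherical triangles. Thus $B_Z=\Gamma0\times\R$, with local index $2$, and $Z$ is extremal of order $2$.

Finally, any Zorich map $f$ omits the origin, so it has a branch point by Lemma \ref{lem:classical}\,\ref{it:inj}. If $K_I(f)<2$, then by Lemma \ref{lem:classical}\,\ref{it:holder} the derivative of $f$ vanishes at this point. This is impossible, as $\partial_tf=f\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The map is Lipschitz and sense-preserving. It branches exactly along the axis, with local index $m$. Off the axis, its partial derivatives in $r$, $z$ and $\theta$ are orthogonal, and its singular values are
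\[
e^z,\qquad e^z,\qquad e^z\,\frac{m\sin r}r.
\]
For $0<r<1$ we have $1<m\sin r/r<m$, and the supremum of this quantity is $m$. All the claims follow.
\end{proof}

\section{Rescaling at a branch point}

In this section we prove Theorem \ref{thm:rescaling}. The main tool is a monotonicity formula, which supplies a remainder term for Martio's estimate, Lemma \ref{lem:classical}\,\ref{it:holder}, in the borderline case $\mu=1$. We fix an integer $m\ge2$.

\subsection{The excess}
Let $f$ be a non-constant quasiregular map on a domain where $x\neq0$ and $f(x)\ne0$. Almost everywhere, we define
\[
A=\frac{\abs f}{\abs x}(Df)^{-1},\qquad
q=\Bigl\langle A\frac f{\abs f},\frac x{\abs x}\Bigr\rangle,\qquad
e_f=\frac m{\abs x^n}+(n-1-nq)\frac{J_f}{\abs f^n}.
\]
Let $\alpha$ be the closed $(n-1)$-form on $\R^n\setminus\{0\}$ obtained by pulling back the area form of $\S^{n-1}$ under radial projection. Then $f^*\alpha$ is the contraction of the volume form with $J_f\abs f^{-n}(Df)^{-1}f$. Consequently,
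\begin{equation}\label{eq:form}
q\,\frac{J_f}{\abs f^n}\,dx=d\log\abs x\wedge f^*\alpha.
\end{equation}

\begin{lemma}\label{lem:excess}
If $K_I(f)\le m$, then $e_f\ge0$ a.e. If moreover $e_f=0$ a.e., then there is a constant $c>0$ such that $\abs{f(x)}=c\abs x$ everywhere, and $\ell(Df)=c$ and $J_f=mc^n$ a.e.
\end{lemma}

\begin{proof}
The assumption says that $\abs A^nJ_f/\abs f^n\le m/\abs x^n$. Since $q\le\abs A$, we get
\[
e_f\ge\bigl(\abs A^n-nq+n-1\bigr)\frac{J_f}{\abs f^n}\ge0.
\]
Equality forces $\abs A=q=1$ and $J_f/\abs f^n=m/\abs x^n$. In that case $A^Tx/\abs x=f/\abs f$, which means that $\nabla\log\abs f=\nabla\log\abs x$. So $\abs f/\abs x$ is a constant $c$, and the remaining claims follow.
\end{proof}

We next integrate the excess. Integrals of $J_f/\abs f^n$ are evaluated by means of the degree in a similar way in \cite[Lemma 4.5]{KO}.

\begin{lemma}\label{lem:monotone}
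Let $0<R_0\le\infty$, and let $f\colon\B^n(R_0)\to\R^n$ be quasiregular. Suppose that $f^{-1}\{0\}=\{0\}$, that $i(0,f)=m$, and that no point has more than $m$ preimages. Then
\begin{equation}\label{eq:weak}
\int\eta(\abs x)\,e_f\,dx=(n-1)\int\eta(\abs x)\Bigl(\frac{J_f}{\abs f^n}-\frac m{\abs x^n}\Bigr)dx
\end{equation}
for every bounded Borel function $\eta$ with compact support in $(0,R_0)$. Moreover, there are numbers $\lambda(r)$ between the minimum $l(r)$ and the maximum $L(r)$ of $\abs f$ on $\partial\B^n(r)$ such that
\begin{equation}\label{eq:monotone}
\int_{r<\abs x<R}e_f=(n-1)m\omega\log\frac{\lambda(R)/R}{\lambda(r)/r},\qquad 0<r<R<R_0.
\end{equation}
\end{lemma}

\begin{proof}
On each sphere $\partial\B^n(r)$, the map $f/\abs f$ has degree $m$. Hence the integral of $f^*\alpha$ over a.e.\ such sphere is $m\omega$, as one sees by mollifying $f$. By \eqref{eq:form}, the functions $qJ_f/\abs f^n$ and $m/\abs x^n$ have the same integral against $\eta(\abs x)$. This proves \eqref{eq:weak}.

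The function $N(y,f,\B^n(r))$ is at most $m$, equals $m$ for a.e.\ $y$ with $\abs y<l(r)$, and vanishes for $\abs y>L(r)$. So there is a $\lambda(r)\in[l(r),L(r)]$ with
\[
\int_{\R^n}\bigl(N(y,f,\B^n(r))-m\,\mathbf 1_{\{\abs y<\lambda(r)\}}\bigr)\frac{dy}{\abs y^n}=0.
\]
By \eqref{eq:area}, the integral of $J_f/\abs f^n$ over the annulus is $m\omega\log(\lambda(R)/\lambda(r))$. Thus \eqref{eq:monotone} follows from \eqref{eq:weak}.
\end{proof}

\subsection{Existence of limits}
The next lemma does not require $m$ to be the least index on $B_f$.

\begin{lemma}\label{lem:limit}
Let $f$ be non-constant and quasiregular, with $K_I(f)\le m=i(x_0,f)$. Then the limit \eqref{eq:c} exists and is finite. If it is positive and $r_j\to0^+$, then a subsequence of the maps \eqref{eq:fj} converges locally uniformly to a quasiregular map $g\colon\R^n\to\R^n$ satisfying
\begin{equation}\label{eq:model}
\abs{g(x)}=\abs x\ \text{ everywhere},\qquad \ell(Dg)=1\ \text{ and }\ J_g=m\ \text{ a.e.}
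\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x_0=f(x_0)=0$. Lemma \ref{lem:monotone} applies in a ball contained in a normal neighborhood of $0$. Since $e_f\ge0$, the quotient $\lambda(r)/r$ decreases to a limit $c\in[0,\infty)$ as $r\to0$. If $c=0$, then $L(r)/r\to0$ by Lemma \ref{lem:classical}\,\ref{it:linear}, and we are done.

Suppose that $c>0$. Then $e_f$ is integrable near $0$ by \eqref{eq:monotone}. Let $f_j(x)=f(r_jx)/(cr_j)$. By Lemma \ref{lem:classical}\,\ref{it:linear}, we have $C^{-1}\abs x\le\abs{f_j(x)}\le C\abs x$ on balls that exhaust $\R^n$. Lemma \ref{lem:compact} gives a subsequential limit $g$ which obeys the same bounds and has $K_I(g)\le m$. In particular, $g$ is proper and vanishes only at $0$. By the stability of the degree, $i(0,g)=m$, so $g$ has degree $m$.

We apply \eqref{eq:weak} to $f_j$ and to $g$, with $\eta$ continuous. The weak convergence of the Jacobians yields
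\[
\int\eta(\abs x)\,e_g=\lim_{j\to\infty}\int\eta(\abs x)\,e_{f_j}
=\lim_{j\to\infty}\int\eta(\abs x/r_j)\,e_f=0.
\]
Hence $e_g=0$ a.e., and Lemma \ref{lem:excess} applies to $g$ with some constant $c'$. Both $l(r_j)/(cr_j)$ and $L(r_j)/(cr_j)$ then tend to $c'$. Since $\lambda(r_j)/(cr_j)\to1$, we have $c'=1$, which proves \eqref{eq:model}. As the sequence $(r_j)$ was arbitrary, it also follows that $l(r)/r$ and $L(r)/r$ tend to $c$.
\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{lem:classify}
Let $g\colon\R^n\to\R^n$ be a quasiregular map satisfying \eqref{eq:model}, and suppose that $i(b,g)\ge m$ for all $b\in B_g$. Then $g=O_1\circ w_m\circ O_2$ for some orthogonal maps $O_1,O_2$.
\end{lemma}

\begin{proof}
The map $g$ is proper. Applying \eqref{eq:area} to $\B^n(1)$ shows that its degree is $m$, and so $0\in B_g$.

Let $b\in B_g$. Then $b$ is the only preimage of $g(b)$. The singular values of $Dg$ lie in $[1,m]$, so by Lemma \ref{lem:classical}\,\ref{it:bld}, applied to $g/\sqrt m$, the map $g$ shortens no path. Lifting the segment from $g(x)$ to $g(b)$, we find that $\abs{x-b}\le\abs{g(x)-g(b)}$ for all $x$. Thus the preimage of the ball of radius $r$ about $g(b)$ lies in the ball of radius $r$ about $b$. The two sets have the same volume, because $J_g=m$ and $g$ has degree $m$. The open set where $\abs{x-b}<r<\abs{g(x)-g(b)}$ is therefore empty. We conclude that
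\begin{equation}\label{eq:distances}
\abs{g(x)-g(b)}=\abs{x-b}\qquad\text{for all }x\in\R^n,\ b\in B_g.
\end{equation}

In particular, $g$ is an isometry on $B_g$. After composing with an orthogonal map, we may assume that it is the identity there. Let $E$ be the linear span of $B_g$. By \eqref{eq:distances} and $\abs{g(x)}=\abs x$, the points $x$ and $g(x)$ have the same projection to $E$ and the same distance from $E$. If $\dim E\ge n-1$, this gives $\abs{J_g}=1$ a.e., a contradiction. By Lemma \ref{lem:classical}\,\ref{it:size}, it follows that $\dim E=n-2$. Composing with a reflection that fixes $E$ if necessary, we may assume that $g$ is still sense-preserving.

In cylindrical coordinates around $E$, we now have $g(r,\theta,z)=(r,\Theta,z)$, where $\Theta$ is locally Lipschitz off $E$ and $\partial_\theta\Theta=J_g=m$. Let $V=r\nabla_{r,z}\Theta$, and let $e_\theta$ be the angular unit vector. The derivative $Dg$ sends $V-(\abs V^2/m)e_\theta$ to a vector of length $\abs V$. As $\ell(Dg)=1$, this forces $V=0$ a.e. Hence $\Theta-m\theta$ is constant.
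\end{proof}

We can now put the pieces together.

\begin{restate}{\ref{thm:rescaling}}
Let $n\ge3$, let $f\colon\Omega\to\R^n$ be extremal of order $m$, and let $x_0\in B_f$. Then the limit \eqref{eq:c} exists and is finite. If it is positive, then every sequence $r_j\to0^+$ has a subsequence along which the maps \eqref{eq:fj} converge locally uniformly to $O_1\circ w_m\circ O_2$ for some orthogonal maps $O_1,O_2$.
\end{restate}

\begin{proof}
If $i(x_0,f)>m$, then $c_f(x_0)=0$ by Lemma \ref{lem:classical}\,\ref{it:holder}. Otherwise Lemma \ref{lem:limit} applies. By Lemma \ref{lem:classify}, it remains to check that each branch point $b$ of the limit $g$ has index at least $m$.

Let $U$ be a small ball about $b$ such that $b$ is the only preimage of $g(b)$ in $\overline U$. For any sequence $b_j\to b$, we have
\begin{equation}\label{eq:stable}
\deg(f_j,f_j(b_j),U)=i(b,g)\ge2\qquad\text{for large }j.
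\end{equation}
Suppose that infinitely many $f_j$ are local homeomorphisms in a fixed ball about $b$. By Lemma \ref{lem:classical}\,\ref{it:inj} they are injective in a smaller fixed ball, which contradicts \eqref{eq:stable} for small $U$. We may therefore choose $b_j\in B_{f_j}$ with $b_j\to b$. Then \eqref{eq:stable} gives $i(b,g)\ge i(b_j,f_j)\ge m$.
\end{proof}

\section{Comparison of two branch points}

Let $K_I(f)\le m$, and let $a,b$ be points of index $m$ with $f(a)\ne f(b)$. Choose sense-preserving M\"obius transformations $\varphi$ and $\psi$ with
\[
\abs{\varphi(x)}=\frac{\abs{x-a}}{\abs{x-b}},\qquad
\abs{\psi(y)}=\frac{\abs{y-f(a)}}{\abs{y-f(b)}},
\]
and put $F=\psi\circ f\circ\varphi^{-1}$. If $c_f(a)c_f(b)>0$, then Lemma \ref{lem:limit} shows that $\abs{F(x)}/\abs x$ has positive finite limits at $\infty$ and at $0$. Their quotient is
\begin{equation}\label{eq:Q}
Q_f(a,b)=\frac{\abs{f(a)-f(b)}^2}{c_f(a)c_f(b)\abs{a-b}^2}.
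\end{equation}
For a smooth map of the real line, the inequality $Q_f\ge1$ is the familiar two-point form of a non-positive Schwarzian derivative.

\subsection{Maps of least degree}
We first use this inequality globally.

\begin{restate}{\ref{thm:line}}
Let $n\ge3$, and let $f\colon\R^n\to\R^n$ be extremal of order $m$ and proper of degree $m$. If $B_f$ contains a line, then $f$ is M\"obius equivalent to $w_m$.
\end{restate}

\begin{proof}
Every branch point, including $\infty$, has index $m$ and is alone in its fiber. So for distinct $a,b\in B_f$ with $c_f(a)c_f(b)>0$, the map $F$ satisfies the hypotheses of Lemma \ref{lem:monotone} with $R_0=\infty$. Hence
\begin{equation}\label{eq:global}
(n-1)m\omega\log Q_f(a,b)=\int_{\R^n}e_F\ge0.
\end{equation}
By Lemmas \ref{lem:excess} and \ref{lem:classify}, it suffices to find one such pair with $Q_f(a,b)\le1$.

Identify the line with $\R$, and write $c=c_f$. Since $f$ is discrete, $c$ is positive at some point of $\R$. Comparing with this point in \eqref{eq:global}, we see that $c$ is locally bounded. Thus $f|_\R$ is locally Lipschitz, with arc length function $s(t)=\int_0^tc$. As $f$ is discrete and proper, $s$ is a homeomorphism of $\R$. By \eqref{eq:global},
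\[
\frac{c(a)c(t)}{(s(t)-s(a))^2}\le\frac1{(t-a)^2}\qquad\text{for }t\neq a.
\]
We integrate this over the half-line which starts at $b$ and does not contain $a$. The result is
\[
c(a)\le\frac{s(b)-s(a)}{b-a}\qquad\text{for all }a\ne b.
\]

Fix $a$ with $s'(a)=c(a)>0$. By symmetry, the difference quotient above is also at least $c(b)$, and so it is non-increasing in $b>a$. It tends to $c(a)$ as $b\to a$, and it is never less than $c(a)$. It is therefore constant, and $c(b)=c(a)$ for a.e.\ $b>a$. For such $b$ we have $\abs{f(a)-f(b)}\le c(a)(b-a)$, that is, $Q_f(a,b)\le1$.
\end{proof}

\subsection{Zorich maps in higher dimensions}
Without a bound on the degree, \eqref{eq:global} survives up to an error of high order.

\begin{lemma}\label{lem:local}
Let $f$ be non-constant and quasiregular, with $K_I(f)\le m=i(x_0,f)$. There is a constant $C$ such that
\[
\log Q_f(a,b)\ge-C\abs{a-b}\,\abs{f(a)-f(b)}^{n-1}
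\]
for all distinct points $a,b$ of index $m$ which are close enough to $x_0$ and satisfy $c_f(a)c_f(b)>0$.
\end{lemma}

\begin{proof}
Fix a ball $B$ about $x_0$ whose closure lies in a normal neighborhood of $x_0$. By Fatou's lemma, we may choose its radius so that some sequence of mollifications $f_k\to f$ has $\int_{\partial B}\abs{Df_k}^{n-1}$ bounded. For $a,b$ close to $x_0$, these points stay away from $\partial B$, and their images stay away from $f(\partial B)$. Each of $a,b$ is the only point of its fiber in $\overline B$, so $f(a)\ne f(b)$.

For small $r$ and large $R$, the set $G=\{x\in B:r<\abs{\varphi(x)}<R\}$ is $B$ with two small balls around $a$ and $b$ removed. We estimate the three terms of $e_F$ on $\varphi(G)$. Clearly,
\[
\int_{\varphi(G)}\frac m{\abs x^n}\le m\omega\log\frac Rr.
\]

Let $l$ be the minimum of $\abs F$ on $\abs x=r$, and let $L$ be its maximum on $\abs x=R$. Almost every $y$ with $\abs y<l$ or $\abs y>L$ already has $m$ preimages under $\psi\circ f$ in the removed balls, and hence has none in $G$. By \eqref{eq:area},
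\[
\int_{\varphi(G)}\frac{J_F}{\abs F^n}\le m\omega\log\frac Ll.
\]

On $\partial B$ we have $\abs{\log\abs\varphi}\le C\abs{a-b}$, and near $f(\partial B)$ we have
\[
\abs{\psi^*\alpha}(y)=\Bigl(\frac{\abs{f(a)-f(b)}}{\abs{y-f(a)}\abs{y-f(b)}}\Bigr)^{n-1}\le C\abs{f(a)-f(b)}^{n-1}.
\]
Apply Stokes' theorem on $G$ to the form $\log\abs\varphi\,f_k^*\psi^*\alpha$, and let $k\to\infty$. On each of the two small spheres, $\abs\varphi$ is constant and the degree is $m$. By \eqref{eq:form}, we obtain
\[
\int_{\varphi(G)}q\,\frac{J_F}{\abs F^n}\ge m\omega\log\frac Rr-C\abs{a-b}\,\abs{f(a)-f(b)}^{n-1}.
\]

Since $e_F\ge0$, the three estimates give
\[
0\le(n-1)m\omega\log\frac{L/R}{l/r}+nC\abs{a-b}\,\abs{f(a)-f(b)}^{n-1}.
\]
Letting $r\to0$ and $R\to\infty$ proves the claim.
\end{proof}

Our last theorem follows by comparing a segment with a chord of the sphere.

\begin{restate}{\ref{thm:higher}}
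Let $n\ge4$, and let $f$ be a Zorich map of $\R^n$ whose branch set contains a segment of $\R^{n-1}\times\{0\}$. Then $K_I(f)>2$.
\end{restate}

\begin{proof}
Suppose that $K_I(f)\le2$. On the segment we have $\abs{\partial_tf}=1$. By Lemma \ref{lem:classical}\,\ref{it:holder}, every point of the segment has index $2$, and by Lemma \ref{lem:limit} we have $c_f=1$ there. Hence $f$ maps a subsegment $[a,b]$ of length $d$ to a curve of length at most $d$ on the unit sphere. For small $d$, this gives $\abs{f(a)-f(b)}\le2\sin(d/2)$. Lemma \ref{lem:local} then yields
\[
-Cd^n\le\log Q_f(a,b)\le2\log\frac{2\sin(d/2)}d=-\frac{d^2}{12}+O(d^4),
\]
which is false for small $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GP}
A.~Guerra and E.~Prywes, \emph{On the optimal conformal capacity of linked curves}, arXiv:2305.17015.

\bibitem{GMRV}
V.~Ya. Gutlyanskii, O.~Martio, V.~I. Ryazanov and M.~Vuorinen, \emph{Infinitesimal geometry of quasiregular mappings}, Ann. Acad. Sci. Fenn. Math. \textbf{25} (2000), 101--130.

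\bibitem{KO}
I.~Kangasniemi and J.~Onninen, \emph{Linear distortion and rescaling for quasiregular values}, arXiv:2404.02073.

\bibitem{KLT}
A.~Kauranen, R.~Luisto and V.~Tengvall, \emph{On BLD-mappings with small distortion}, arXiv:1909.08860.

\bibitem{vLS}
D.~van Leeuwen and D.~Strebe, \emph{A ``slice-and-dice'' approach to area equivalence in polyhedral map projections}, Cartogr. Geogr. Inf. Sci. \textbf{33} (2006), 269--286.

\bibitem{Martio}
O.~Martio, \emph{A capacity inequality for quasiregular mappings}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{474} (1970).

\bibitem{MRV69}
O.~Martio, S.~Rickman and J.~V\"ais\"al\"a, \emph{Definitions for quasiregular mappings}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{448} (1969).

\bibitem{MRV71}
O.~Martio, S.~Rickman and J.~V\"ais\"al\"a, \emph{Topological and metric properties of quasiregular mappings}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{488} (1971).

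\bibitem{MS}
O.~Martio and U.~Srebro, \emph{Periodic quasimeromorphic mappings in $\R^n$}, J. Analyse Math. \textbf{28} (1975), 20--40.

\bibitem{MV}
O.~Martio and J.~V\"ais\"al\"a, \emph{Elliptic equations and maps of bounded length distortion}, Math. Ann. \textbf{282} (1988), 423--443.

\bibitem{Rajala}
K.~Rajala, \emph{The local homeomorphism property of spatial quasiregular mappings with distortion close to one}, Geom. Funct. Anal. \textbf{15} (2005), 1100--1127.

\bibitem{Rickman}
S.~Rickman, \emph{Quasiregular mappings}, Ergeb. Math. Grenzgeb. (3), vol.~26, Springer, Berlin, 1993.

\bibitem{Snyder}
J.~P. Snyder, \emph{An equal-area map projection for polyhedral globes}, Cartographica \textbf{29} (1992), 10--21.

\bibitem{Tengvall20}
V.~Tengvall, \emph{Remarks on Martio's conjecture}, arXiv:2006.15101.

\bibitem{Tengvall22}
V.~Tengvall, \emph{A self-contained proof to Martio's conjecture in the class of BLD-maps}, arXiv:2208.07072.

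\bibitem{Zorich}
V.~A. Zorich, \emph{A theorem of M.~A. Lavrent'ev on quasiconformal space maps}, Mat. Sb. \textbf{74} (1967), 417--433.

\end{thebibliography}

\end{document}
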